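\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\Y}{\mathbf Y}

\begin{document}

\title[Higher rank differences of differential posets]{Higher rank differences of differential posets:\\
a question of Stanley and Zanello}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for $k\le r$ the $k$th difference of the rank function of an $r$-differential poset is at least a constant times $n^{-k/2}e^{2\sqrt{rn}}$. Stanley and Zanello asked whether the differences of every order are eventually positive. We prove that they are for posets of Hardy--Ramanujan type growth, but not in general: the largest order for which this always holds is $1$ when $r=1$, and is $r+O(r^{1/3})$ for arbitrary $r$.
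\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $r\ge1$. Let $P$ be a graded poset with a least element and finite ranks $P_0,P_1,\ldots$, and let $d(x)$ and $c(x)$ count the lower and upper covers of $x\in P$. Following Stanley~\cite{S}, one calls $P$ \emph{$r$-differential} when
\begin{enumerate}[(D1)]
\item $c(x)=d(x)+r$ for every $x$;
\item any two distinct elements have equally many common upper covers and common lower covers.
\end{enumerate}
The linear maps $U$ and $D$ that take an element to the sum of its upper, respectively lower, covers then satisfy $DU-UD=rI$. The standard example is the power $\Y^r$ of Young's lattice. Put $p_n:=|P_n|$, with $p_n=0$ for $n<0$, and define the differences $\Delta^kp_n$ by
\[
\sum_{n\ge0}\Delta^kp_n\,q^n=(1-q)^k\sum_{n\ge0}p_nq^n .
\]

Miller~\cite{M} proved Stanley's conjecture that $\Delta p_n\ge1$ for $n\ge2$. Gaetz and Venkataramana~\cite{GV} raised the bound to $2r$ for $n\ge4$, while Stanley and Zanello~\cite{SZ} showed that $p_n\gg n^ae^{2\sqrt{rn}}$ for some constant $a$. The strongest result to date on the differences is the following.

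\begin{theorem}[Nazir--Shah~\cite{NS}]\label{Thm:NS}
In an $r$-differential poset, for $0\le k\le r$, $j\ge1$ and $n\ge2j$,
\[
\Delta^kp_n\ge\frac{r^j}{2^j\,j!}\binom{n-j-1}{j-1}.
\]
\end{theorem}

For the best choice of $j$ the right side is $e^{(1+o(1))\sqrt{2rn}}$. Theorem~\ref{Thm:NS} settles the first part of a question of Stanley and Zanello, and leaves the second.

\begin{question}[{Stanley--Zanello~\cite[Question 15(ii)]{SZ}}]\label{Q}
Given a differential poset and any $k$, is $\Delta^kp_n>0$ for all sufficiently large $n$?
\end{question}

We improve the bound of Theorem~\ref{Thm:NS}, extend it to all $k$ under a growth hypothesis, and answer Question~\ref{Q}.

\begin{theorem}\label{Thm:Growth}
Let $1\le k\le r$. For $n\ge2$, every $r$-differential poset satisfies
\[
\Delta^kp_n\ge(1-o(1))\Big(\frac rn\Big)^{k/2}p_{n-2}
\qquad\text{and}\qquad
\Delta^kp_n\ge C\,n^{-k/2}e^{2\sqrt{rn}},
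\]
where the term $o(1)$ and the constant $C>0$ depend only on $r$. Moreover $p_n\ge Ce^{2\sqrt{rn}}$.
\end{theorem}

The first inequality is sharp up to a constant factor, since Meinardus' theorem~\cite{Me} gives $\Delta^kp_n\sim(\pi^2r/6n)^{k/2}p_{n-2}$ in $\Y^r$.

\begin{theorem}\label{Thm:AllK}
Let $P$ be an $r$-differential poset and let $k\ge1$ be arbitrary. Let $\alpha$ and $\beta$ be the lower and upper limits of $(\log p_n)/\sqrt{rn}$.
\begin{enumerate}[(i)]
\item If $\beta<\infty$ and $\beta^2<\alpha^2+4$, then $\Delta^kp_n\ge(1-o(1))(r/n)^{k/2}p_n$. This applies whenever $\alpha=\beta<\infty$, and whenever $\beta<2\sqrt2$.
\item In all cases, at most $O_{r,k}(1+\log p_N)$ ranks $n\le N$ have $\Delta^kp_n\le0$.
\end{enumerate}
\end{theorem}

For $\Y^r$ one has $\alpha=\beta=\pi\sqrt{2/3}<2\sqrt2$. So Question~\ref{Q} has a positive answer for every $r$-differential poset that grows no faster than $\Y^r$. In general the answer is negative, for every $r$.

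\begin{theorem}\label{Thm:Counter}
\leavevmode
\begin{enumerate}[(i)]
\item There is a $1$-differential poset with $\Delta^2p_n=-1$ for all odd $n\ge9$. In it, for every $k\ge2$, one has $\Delta^kp_n<0$ for infinitely many $n$.
\item For each $r$ there is an $r$-differential poset in which, for every $k\ge r+5\lceil r^{1/3}\rceil$, one has $\Delta^kp_n<0$ for infinitely many $n$.
\item Suppose that $k\ge r+2$, or that $k=r+1$ and $r$ is sufficiently large. Then for every sufficiently large $n$, some $r$-differential poset has $\Delta^kp_n<0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $k(r)$ be the largest $k$ such that $\Delta^kp_n$ is eventually positive in every $r$-differential poset. Then $k(1)=1$, and $r\le k(r)<r+5\lceil r^{1/3}\rceil$ for all $r$.
\end{corollary}

Part (iii) says more about bounds that are uniform in the poset, such as those of Theorems~\ref{Thm:NS} and~\ref{Thm:Growth}: for $r=1$ and for all large $r$, the range $k\le r$ is exact.

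Two things are left open. We do not determine $k(r)$ exactly for $r\ge2$. We also do not know whether the exponent $2\sqrt{rn}$ can be raised to the value $\pi\sqrt{2rn/3}$ attained by $\Y^r$. Stanley's stronger suggestion that $\Y^r$ minimizes each $p_n$ is false for $r\ge3$, by work of Dai, Deng, Shi, Wu and Yang~\cite{D1}.

Our lower bounds rest on the factorization of the rank generating function found by Nazir and Shah. Combined with classical asymptotics, it already yields the first inequality of Theorem~\ref{Thm:Growth}, and the second with $n^{-(k+1)/2}$ in place of $n^{-k/2}$, although neither is stated in~\cite{NS}. The extra factor $\sqrt n$ comes from the chains used by Miller. Our examples modify Wagner's reflection construction~\cite[\S6]{S}. Other modifications of it appear in~\cite{D2,L,SZ}. A computation of Miller and Byrnes reported in~\cite[\S3]{MR} found the initial rank sizes $1,1,2,3,5,7,11,15,26,36$, for which $\Delta^2p_9=-1$, and the poset of Theorem~\ref{Thm:Counter}(i) begins with these sizes.

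\section{The lower bounds}

Give $\mathbb RP$ the inner product in which $P$ is orthonormal, so that $U$ and $D$ are adjoint. Write $m_n:=\sum_{x\in P_n}x$ and $\exp(-t-t^2/2r)=\sum_jb_jt^j$, and set
\[
\kappa_n:=\sum_{j=0}^nb_jU^jm_{n-j},\qquad h_n:=\langle\kappa_n,\kappa_n\rangle .
\]
Thus $h_n\ge0$ and $h_0=1$. We recall the factorization and its short proof.

\begin{proposition}[{Nazir--Shah~\cite[Lemma 2.11, Theorem 2.12]{NS}}]\label{Prop:NS}
One has
\[
\sum_{n\ge0}p_nq^n=G(q)\sum_{n\ge0}h_nq^n,\qquad\text{where}\quad G(q):=\frac{e^{rq/(1-q)}}{\sqrt{1-q^2}}.
\]
\end{proposition}

\begin{proof}
By (D1), the formal sum $m=\sum_nm_n$ satisfies $Dm=(U+r)m$. Since $Df(U)=f(U)D+rf'(U)$ for any power series $f$, it follows that $D\kappa_n=0$ for all $n$. Writing $\exp(t+t^2/2r)=\sum_ja_jt^j$, we have $m_n=\sum_ja_jU^j\kappa_{n-j}$. The symmetric operator $UD$ acts on the $j$th term as the scalar $rj$, so the terms are orthogonal. Also $\|U^j\kappa_{n-j}\|^2=r^jj!\,h_{n-j}$. Hence $p_n=\|m_n\|^2=\sum_jr^jj!\,a_j^2h_{n-j}$, and $\sum_jr^jj!\,a_j^2q^j=G(q)$ by Mehler's formula.
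\end{proof}

For $k\in\mathbb Z$ write $(1-q)^kG(q)=\sum_ng_n^{(k)}q^n$, and put $g_n:=g_n^{(0)}$. Then
\begin{equation}\label{Eq:Conv}
\Delta^kp_n=\sum_{i=0}^ng_i^{(k)}h_{n-i}\qquad(k\ge0).
\end{equation}

\begin{lemma}\label{Lem:g}
\leavevmode
\begin{enumerate}[(i)]
\item If $0\le k\le r$, then $g_1^{(k)}=r-k\geq 0$ and $g_n^{(k)}>0$ for $n\ne1$. In particular, $g_n$ is positive and nondecreasing.
\item For each fixed $k\in\mathbb Z$,
\[
g_n^{(k)}\sim\frac{e^{-r/2}}{2\sqrt{2\pi n}}\Big(\frac rn\Big)^{k/2}e^{2\sqrt{rn}}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $q^j$ in $\log\big((1-q)^kG(q)\big)$ is $r-k/j$ for odd $j$ and $r-(k-1)/j$ for even $j$. This gives (i), as in~\cite{NS}.

For real $\gamma$, the coefficient $A_n(\gamma)$ of $q^n$ in $(1-q)^\gamma e^{rq/(1-q)}$ is the Laguerre value $L_n^{(-\gamma-1)}(-r)$. By Perron's formula~\cite[Theorem 8.22.3]{Sz},
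\[
A_n(\gamma)\sim\frac{e^{-r/2}}{2\sqrt\pi}\,r^{\gamma/2+1/4}\,n^{-\gamma/2-3/4}e^{2\sqrt{rn}}.
\]
The coefficients of $(1+q)^{-1/2}$ alternate in sign, decrease in absolute value like $j^{-1/2}$, and sum to $2^{-1/2}$. Therefore $(1+q)^{-1/2}=2^{-1/2}+(1-q)\sum_j\epsilon_jq^j$ with $\epsilon_j=O((j+1)^{-1/2})$. Taking $\gamma=k-\frac12$, we get
\[
g_n^{(k)}=2^{-1/2}A_n(\gamma)+\sum_{j=0}^n\epsilon_jA_{n-j}(\gamma+1).
\]
The terms with $j>n/2$ are exponentially smaller than $A_n(\gamma)$. For $j\le n/2$ we have $A_{n-j}(\gamma+1)=O\big(n^{-1/2}e^{-j/\sqrt n}A_n(\gamma)\big)$, because $2\sqrt{n-j}\le2\sqrt n-j/\sqrt n$. The whole sum is thus $O(n^{-1/4}A_n(\gamma))$, which proves (ii).
\end{proof}

Theorem~\ref{Thm:NS} uses only $h_0=1$ and $h_n\ge0$. In fact $h_n$ stays away from zero.

\begin{proposition}\label{Prop:Thread}
There is an integer $n_0$, depending only on $r$, such that $h_n\ge1/25$ for all $n\ge n_0$.
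\end{proposition}

\begin{proof}
Every differential poset has an infinite saturated chain $t_0\lessdot t_1\lessdot\cdots$, starting at the least element, in which no element has more than one lower cover; see~\cite{MR} and~\cite[Corollary 2.2]{M}. Then $D^jt_n=t_{n-j}$ for $j\le n$, and so
\[
\langle\kappa_n,t_n\rangle=\sum_{j=0}^nb_j\langle m_{n-j},t_{n-j}\rangle=\sum_{j=0}^nb_j .
\]
The last sum does not depend on $P$, and it tends to $e^{-1-1/2r}\ge e^{-3/2}>1/5$. Finally, $h_n\ge\langle\kappa_n,t_n\rangle^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Growth}]
By Lemma~\ref{Lem:g}, the ratios $g_i^{(k)}/g_{i-2}$ for $i\ge2$ are positive and asymptotic to $(r/i)^{k/2}$. Their minimum $\mu_n$ over $2\le i\le n$ is therefore positive and asymptotic to $(r/n)^{k/2}$. All terms of~\eqref{Eq:Conv} are nonnegative, so
\[
\Delta^kp_n\ge\mu_n\sum_{i=2}^ng_{i-2}h_{n-i}=\mu_np_{n-2}.
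\]
This is the first inequality. For $n\ge n_0$, Proposition~\ref{Prop:Thread} gives
\[
p_n\ge\frac1{25}\sum_{i=0}^{n-n_0}g_i=\frac1{25}\,g^{(-1)}_{n-n_0},
\]
and the right side is asymptotic to a positive multiple of $e^{2\sqrt{rn}}$. Since $p_n\ge1$ for $n\geq0$, the remaining two inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:AllK}]
Choose $i_0\ge1$ with $g_i^{(k)}>0$ for all $i\ge i_0$. For $n\ge i_0$ put
\[
\nu_n:=\min_{i_0\le i\le n}g_i^{(k)}/g_i\sim(r/n)^{k/2},\qquad\eta_n:=\max_{0\le i<i_0}h_{n-i},
\]
and let $A:=\sum_{i<i_0}\big(|g_i^{(k)}|+\nu_{i_0}g_i\big)$.

(i) Equation~\eqref{Eq:Conv} gives $\Delta^kp_n\ge\nu_np_n-A\eta_n$. Its case $k=0$ gives $p_{n+j}\ge g_{j+i}h_{n-i}\ge g_jh_{n-i}$ for all $i,j\ge0$ with $i\le n$. Hence, for every $j\ge0$,
\begin{equation}\label{Eq:Future}
\Delta^kp_n\ge\Big(\nu_n-\frac{A\,p_{n+j}}{g_j\,p_n}\Big)p_n .
\end{equation}
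By Theorem~\ref{Thm:Growth} we have $\alpha\ge2$, which also shows that $\beta<2\sqrt2$ implies the hypothesis. Take $j=\lfloor4n/\alpha^2\rfloor$. Then
\[
\limsup_{n\to\infty}\frac1{\sqrt{rn}}\log\frac{p_{n+j}}{g_jp_n}
\le\frac{\beta\sqrt{\alpha^2+4}}{\alpha}-\frac4\alpha-\alpha
=\frac{\sqrt{\alpha^2+4}}\alpha\Big(\beta-\sqrt{\alpha^2+4}\Big)<0 .
\]
So the subtracted term in~\eqref{Eq:Future} is $o(\nu_n)$.

(ii) Let $M_n:=\max_{j\le n}h_j$, so that $1\le M_n\le p_n$ by~\eqref{Eq:Conv} and the monotonicity of $g_n$. Choose $L\ge i_0$ with $g_i^{(k)}\ge2A$ for all $i\ge L$. If $n\ge L$ and $\Delta^kp_n\le0$, then~\eqref{Eq:Conv} gives $2AM_{n-L}\le A\eta_n\le AM_n$. Thus $M_n\ge2M_{n-L}$. In each residue class modulo $L$ this can happen for at most $\log_2p_N$ values $n\le N$.
\end{proof}

\section{The counterexamples}

We build posets one rank at a time. Suppose that ranks $0,\ldots,n$ are given, and that (D1) and (D2) hold below rank $n$. We call this a \emph{partial $r$-differential poset of rank $n$}. An element of the next rank is described by its set of lower covers, a nonempty subset of $P_n$ that we call a \emph{block}. A family of blocks, with repetitions allowed, gives a partial $r$-differential poset of rank $n+1$ exactly when
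\begin{itemize}
\item each $x\in P_n$ lies in $d(x)+r$ blocks, and
\item distinct $x,x'\in P_n$ lie together in as many blocks as they have common lower covers.
\end{itemize}

One such family is Wagner's \emph{reflection}. For each $z\in P_{n-1}$ it has the block $U(z)$ of upper covers of $z$, and the corresponding new element is written $z^*$. For each $x\in P_n$ it has $r$ copies of $\{x\}$, and the corresponding new elements are the \emph{singleton covers} of $x$. A reflection gives $p_{n+1}=rp_n+p_{n-1}$, and repeated reflections extend any partial $r$-differential poset to an $r$-differential poset.

A \emph{trade} replaces some blocks by others without changing the number of blocks through any point or any pair of points. It therefore preserves the two conditions above. We say that it \emph{saves} the amount by which the number of blocks drops.

\subsection{The case $r=1$}

Consider a partial $1$-differential poset of rank $n$. An \emph{edge} is an element of $P_n$ with exactly two lower covers, which are its \emph{vertices}. A \emph{triangle} is a set of three edges with vertex sets $\{u,v\}$, $\{v,w\}$, $\{u,w\}$. A \emph{packing} is a collection of pairwise vertex-disjoint edges and triangles such that every point of $P_{n-1}$ missed by the collection is the only lower cover of some element of $P_n$. Its \emph{weight} is the number of its edges plus twice the number of its triangles, where edges inside triangles are not counted separately.

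\begin{proposition}\label{Prop:Packing}
A partial $1$-differential poset of rank $n$ with a packing of weight $T$ extends to one of rank $n+2$ that has a packing of weight $p_{n-1}$ and satisfies
\[
p_{n+1}=p_n+p_{n-1},\qquad p_{n+2}=p_{n+1}+p_n-T .
\]
\end{proposition}

\begin{proof}
Obtain $P_{n+1}$ by reflection. Identify it with $P_{n-1}\sqcup P_n$ by writing $v$ for $v^*$, and $b$ for the singleton cover of $b$. A second reflection then has one singleton block at each point, and for each $b\in P_n$ the block $b^+$ formed by $b$ and its lower covers. We perform one trade for each member of the packing.

For an edge $e$ with vertices $u,v$, replace
\[
e^+=\{u,v,e\},\ \{u\},\ \{v\},\ \{e\}\qquad\text{by}\qquad\{u,v\},\ \{u,e\},\ \{v,e\}.
\]
This is Wagner's crown move; see~\cite{L,D2}. It saves $1$ and creates a triangle.

For a triangle with edges $e,f,g$ on $\{u,v\}$, $\{v,w\}$, $\{u,w\}$, replace the blocks $e^+,f^+,g^+$ and the singletons at $u,v,w,e,f,g$ by
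\[
\{u,v,w\},\quad\{u,e\},\ \{e,v\},\ \{v,f\},\ \{f,w\},\ \{w,g\},\ \{g,u\}.
\]
Before and after, each of $u,v,w$ lies in three of the blocks involved, each of $e,f,g$ lies in two, and the same nine pairs are covered once. So this is a trade. It saves $2$ and creates a hexagon of edges.

These trades involve disjoint sets of points, and together they save $T$. Let $P_{n+2}$ be the resulting family. The new packing consists of
\begin{enumerate}[(a)]
\item each triangle created by a trade of the first kind;
\item three alternate edges of each hexagon created by a trade of the second kind;
\item for each $v\in P_{n-1}$ missed by the old packing, the edge $b^+=\{v,b\}$, where $b\in P_n$ is a chosen element covering only $v$.
\end{enumerate}
These are pairwise vertex-disjoint. Every point involved in a trade is covered by (a) or (b), and every other point keeps its singleton block. So we do have a packing. Each old edge contributes $2$ to its weight, each old triangle $3$, and each missed point $1$. The weight is therefore $p_{n-1}$.
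\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Counter}(i)]
Start with ranks $0$ through $7$ of $\Y$, where $p_6=11$ and $p_7=15$. The five partitions below are edges, with the vertices shown.
\[
\begin{array}{c|ccccc}
\text{edge}&61&43&4111&322&22111\\\hline
\text{vertices}&6,\ 51&42,\ 33&411,\ 3111&321,\ 222&2211,\ 21111
\end{array}
\]
The one remaining partition of $6$ is $1^6$, which is the only lower cover of $1^7$. So these edges form a packing of weight $5$.

Apply Proposition~\ref{Prop:Packing} indefinitely, and let $T_n$ be the weight of the packing at the odd rank $n\ge7$. Then
\[
\Delta^2p_{n+2}=p_n-p_{n-1}-T_n=p_{n+2}-p_{n+1}-T_{n+2},
\]
where the second equality uses $T_{n+2}=p_{n-1}$. Thus $p_n-p_{n-1}-T_n$ is the same for all odd $n\geq7$, and its value is $15-11-5=-1$.

Now suppose that $k\ge3$ and that $\Delta^kp_n\ge0$ for all large $n$. Then $\Delta^{k-1}p_n$ is eventually monotone, hence eventually of one sign. Descending in this way, $\Delta^2p_n$ is eventually monotone. It is then eventually equal to $-1$, which is impossible since $p_n>0$.
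\end{proof}

\subsection{Arbitrary $r$}

The idea is to slow down a small factor of the poset at even ranks only. This creates a singularity on the negative axis, which differencing amplifies.

\begin{proposition}\label{Prop:Q}
For each $s\ge2$ there is an $s$-differential poset $Q$ whose rank generating function $f$ has radius of convergence $\rho$ with $1/(s+1)\le\rho\le1.075/s$, and satisfies
\[
\lim_{x\uparrow\rho}f(x)=\infty,\qquad\lim_{x\uparrow\rho}\frac{|f(-x)|}{f(x)}\ge\frac1{113}.
\]
\end{proposition}

\begin{proof}
Start from a single point, and form $Q_n$ by reflection when $4\nmid n$. When $4\mid n$, modify the reflection as follows. Let $w\in Q_{n-3}$, and let $z\in Q_{n-2}$ be one of its $s$ singleton covers. The block $U(z)$ consists of $w^*$ and the $s$ singleton covers of $z$. Divide the latter into sets $A$ and $B$ of sizes $\lfloor s/2\rfloor$ and $\lceil s/2\rceil$. Remove $U(z)$, one copy of $\{w^*\}$, $|B|$ copies of $\{a\}$ for each $a\in A$, and $|A|$ copies of $\{b\}$ for each $b\in B$. Insert
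\[
A\cup\{w^*\},\qquad B\cup\{w^*\},\qquad\{a,b\}\quad(a\in A,\ b\in B).
\]
This is a trade that saves $|A||B|=\lfloor s^2/4\rfloor$. We perform it for all pairs $(w,z)$ at once. There are enough singleton blocks, because $w^*$ takes part in $s$ trades and each point of $A\cup B$ in just one.

Put $u_n:=|Q_n|$ and $t:=s\lfloor s^2/4\rfloor$. For $n\ge1$ we get $u_n=su_{n-1}+u_{n-2}$, with $tu_{n-3}$ subtracted when $4\mid n$. Equivalently,
\begin{equation}\label{Eq:f}
(1-sq-q^2)f(q)=1-T(q),\qquad T(q):=tq^3\sum_{j\equiv1\ (\mathrm{mod}\ 4)}u_jq^j .
\end{equation}
Always $u_n\le(s+1)u_{n-1}$, since rank sizes weakly increase. If $4\nmid n$, then $u_n\ge su_{n-1}$. If $4\mid n$, then $u_{n-1}\ge s^2u_{n-3}$, and so $u_n\ge\frac34su_{n-1}$. As $(4/3)^{1/4}<1.075$, the bounds on $\rho$ follow. The recurrence is linear with periodic coefficients, so $f$ is rational. Its coefficients are positive, so $f(x)\to\infty$ as $x\uparrow\rho$.

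Let $y:=(s+1)\rho\ge1$. Grouping the terms of $f$ in fours, we obtain for $0<x<\rho$
\[
f(x)\le1+4y^3\sum_{j\equiv1\ (\mathrm{mod}\ 4)}u_jx^j=1+\frac{4y^3}{tx^3}\,T(x).
\]
Together with~\eqref{Eq:f}, this gives
\[
s\rho+\rho^2-1=\lim_{x\uparrow\rho}\frac{T(x)}{f(x)}\ge\frac t{4(s+1)^3}\ge\frac1{54}.
\]
Finally, $T$ is an even function. So~\eqref{Eq:f} also gives
\[
\lim_{x\uparrow\rho}\frac{|f(-x)|}{f(x)}=\frac{s\rho+\rho^2-1}{1+s\rho-\rho^2}\ge\frac1{54\cdot2.075}>\frac1{113}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Counter}(ii)]
By part (i) we may assume that $r\ge2$. Put $s:=\lceil r^{1/3}\rceil$, so that $2\le s\le r$. With $Q$ as in Proposition~\ref{Prop:Q}, the product $P:=\Y^{r-s}\times Q$ is $r$-differential~\cite{S}, and
\[
\sum_n\Delta^kp_n\,q^n=K(q)f(q),\qquad K(q):=(1-q)^{k-r+s}\prod_{i\ge2}(1-q^i)^{-(r-s)}.
\]
Let $k\ge r+5s$, and suppose that $\Delta^kp_n\ge0$ for all large $n$. Then $|K(-x)f(-x)|\le K(x)f(x)+O(1)$ for $0<x<\rho$. Dividing by $f(x)$ and letting $x\uparrow\rho$ yields $K(-\rho)/K(\rho)\le113$.

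Put $\Lambda(x):=\log\frac{1+x}{1-x}$. Since $\Lambda(x)/x$ is increasing, $\Lambda(\rho^i)\le\rho^{i-1}\Lambda(\rho)$. Therefore
\begin{align*}
\log\frac{K(-\rho)}{K(\rho)}&=(k-r+s)\Lambda(\rho)-(r-s)\sum_{i=3,5,\ldots}\Lambda(\rho^i)\\
&\ge\Lambda(\rho)\Big(6s-\frac{r\rho^2}{1-\rho^2}\Big).
\end{align*}
The bounds on $\rho$ give $r\rho^2/(1-\rho^2)\le2r/s^2\le2s$ and $\Lambda(\rho)\ge2\rho\ge2/(s+1)$. So the logarithm is at least $8s/(s+1)>5>\log113$, a contradiction.
\end{proof}

\subsection{A single high rank}

\begin{proof}[Proof of Theorem~\ref{Thm:Counter}(iii)]
First let $k\ge r+2$. Take $\Y^r$ through rank $n$ and continue by reflection. As $n\to\infty$ we have $p_{n-i}/p_n\to1$ for each fixed $i\ge0$. Hence $p_{n+1}/p_n\to r+1$ and $p_{n+2}/p_n\to r^2+r+1$, so that
\[
\Delta^kp_{n+2}/p_n\longrightarrow r(r+1-k)<0 .
\]

Now let $k=r+1$ with $r$ large. Let $Z$ be the Young--Fibonacci lattice, that is, the $1$-differential poset obtained from a point by reflections. Its rank sizes $|Z_j|$ are asymptotic to a multiple of $\varphi^j$, where $\varphi=(1+\sqrt5)/2$. Take $R:=\Y^{r-1}\times Z$ through rank $n$, so that $p_{n-i}/p_n\to\varphi^{-i}$. Reflect once. Then reflect again, performing trades that save $T$ in all, and continue by reflection. Substituting $p_{n+1}=rp_n+p_{n-1}$ and $p_{n+2}=rp_{n+1}+p_n-T$, we find that as $n\to\infty$
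\[
\Delta^{r+1}p_{n+2}=\Big(\varphi^{-2r}+\frac{r-1}\varphi+o(1)\Big)p_n-T .
\]
Since $1/\varphi<0.62$, it suffices to achieve $T\ge0.9\,rp_n$.

\emph{The trades.} Fix a prime $\ell$ with $r^{2/3}\le\ell\le2r^{2/3}$; then $\ell\le r$. For $x\in R_n$, the block $U(x)$ of the second reflection has $c(x)$ points, namely the $r$ singleton covers of $x$ and the elements $z^*$ with $z\lessdot x$. If $c(x)\le\ell^2$, identify $U(x)$ with a subset of the affine plane over $\mathbb F_\ell$. Remove $U(x)$ and $\ell$ singleton blocks at each of its points, and insert the nonempty intersections of $U(x)$ with the $\ell^2+\ell$ lines. This is a trade that saves at least $\ell(c(x)-\ell-1)$. It can be performed for all $x$ in a set $X\subseteq R_n$ at once, provided that no $z\in R_{n-1}$ has more than $r/\ell$ upper covers in $X$.

\emph{Typical degrees.} Let $\delta:=1/100$, and let $\mu\ge1$ be the mean of $c(\lambda)$ when $\lambda\in\Y$ is drawn with probability proportional to $\varphi^{-|\lambda|}$. Call $x\in R_n$ \emph{good} if $|c(x)-\mu r|\le\delta\mu r$ and every $z\lessdot x$ has $c(z)\le(1+\delta)\mu r$. We claim that if $r$ is large, then for all large $n$ at least $(1-\delta)p_n$ elements of $R_n$ are good.

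Let $x=(\lambda^1,\ldots,\lambda^{r-1},w)$ be uniform in $R_n$. As $n\to\infty$, the $\lambda^i$ become independent with the distribution just described. By the law of large numbers, $\sum_ic(\lambda^i)$ is within $\delta r/2$ of $\mu r$ with probability at least $1-\delta/2$. Given the $\lambda^i$, the element $w$ is uniform in a rank of $Z$. In $Z$, singleton covers have $c=2$, and $c(z^*)=c(z)+1$. So at most $|Z_{j-2i}|=O(\varphi^{-2i}|Z_j|)$ elements of $Z_j$ have $c\ge i+2$. Hence, with probability at least $1-\delta/2$, both $w$ and all its lower covers have $c\le\sqrt r$. Removing a box from a partition changes $c$ by at most $1$, and the claim follows.

\emph{The set $X$.} Note that a good $x$ has $c(x)\le\ell^2$. Select each good $x$ independently with probability
\[
\theta:=\frac{1-\delta}{(1+\delta)\mu\ell}.
\]
Then discard every selected $x$ having a lower cover with more than $r/\ell$ selected upper covers, and let $X$ be what remains.

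Condition on a given good $x$ being selected. For each $z\lessdot x$, the number of other selected covers of $z$ is binomial with mean at most $(1-\delta)r/\ell$, and $r/\ell\ge r^{1/3}/2$. By Chernoff's bound it exceeds $r/\ell-1$ with probability $e^{-\Omega(r^{1/3})}$. As $x$ has $O(r)$ lower covers, it is discarded with probability at most $\delta$. So some outcome has $|X|\ge(1-\delta)^2\theta p_n$. Each $x\in X$ saves at least $(1-2\delta)\mu r\ell$, and therefore
\[
T\ge\frac{(1-\delta)^3(1-2\delta)}{1+\delta}\,rp_n>0.9\,rp_n .\qedhere
\]
\end{proof}

\end{document}
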